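\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Sp}{\mathcal S}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Exact Energy and Stability of Pulsating Strings\\ With Angular Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $m$-fold wound string which pulsates in $AdS_5$ with two equal spins and carries an angular momentum along $S^1$. Its energy--oscillation number relation is found to all orders, for short and long strings, as convergent series with closed form coefficients. This corrects the known long string formula. We then solve the coupled bosonic fluctuation problem exactly and show that the string is linearly stable if and only if $\cosh\rho_{\min}+\cosh\rho_{\max}\le 2+1/m$. Radial pulsation therefore never stabilizes the rotating string. The string pulsating in $\mathbb R\times S^3$ with $J\neq0$ is shown to be stable if and only if $(m^2-1)E^2\le m^2J^2$.
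\end{abstract}

\section{Introduction}
The AdS/CFT correspondence \cite{Mald} identifies string energies with dimensions of gauge theory operators. For large charges these energies can be computed from classical solutions \cite{GKP}, and pulsating strings are the simplest solutions which are not rigid. They are labelled by an oscillation number $N$. The function $E(N)$ was studied in \cite{Minahan} and extended in \cite{EMZ,Smed,KT}, and it remains in use as an input for the strong coupling spectrum \cite{ACNZ}. Park, Tirziu and Tseytlin \cite{PTT} added two equal spins $S$ in $AdS_5$. Pradhan and Panigrahi \cite{PP} added an angular momentum $J$, and computed the first few terms of the energy in $AdS_3\times S^1$, $\mathbb R\times S^3$ and $AdS_5\times S^1$.

Such a formula describes a semiclassical level only where the solution is stable. To our knowledge this has been settled only on the edges of the family. The rigid string, $N=0$, is stable below a critical spin \cite{FT}. For $S=J=0$ the fluctuations decouple into Lam\'e equations, from which the one-loop energy was obtained in \cite{BDMTT}; see also \cite{BPS}. Elliptic strings in $\mathbb R\times S^2$ were treated in \cite{KMP}. Khan and Larsen \cite{KL} found numerically that pulsation in $S^5$ raises the critical spin of the rigid string. In \cite{PTT} pulsation in $AdS_5$ was expected to help as well, but its fluctuation equations, which are coupled and time dependent, were not solved.

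Here we treat all the strings of \cite{PP} at arbitrary charges. We find the energy relation to all orders, the complete bosonic Floquet spectrum, and the exact region of stability. The tools are borrowed. We use the Lax pair of the sigma model \cite{Pohl} and the finite-gap rule that a fluctuation pairs two quasi-momenta at the same spectral parameter \cite{KMMZ,GV}. Deciding stability from products of Lax eigenfunctions is familiar for periodic waves \cite{BD}.

Section 2 contains the energy relation in $AdS_5\times S^1$, with $AdS_3\times S^1$ as the case $S=0$. The fluctuation spectrum is derived in section 3 and the stability criterion in section 4. Section 5 deals with $\mathbb R\times S^3$, and section 6 contains our conclusions.

\section{Energy of the pulsating and rotating string in $AdS_5\times S^1$}
The metric and the conformal gauge ansatz are
\begin{gather}
ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,(d\vartheta^2+\cos^2\!\vartheta\,d\phi_1^2+\sin^2\!\vartheta\,d\phi_2^2)+d\psi^2,\\
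t=t(\tau),\quad \rho=\rho(\tau),\quad \vartheta=\tfrac\pi4,\quad \phi_{1,2}=\phi(\tau)\pm m\sigma,\quad \psi=\J\tau .
\end{gather}
The charges are $(E,S,J,N)=\sqrt\lambda\,(\E,\Sp,\J,\N)$, all taken non-negative, with $\E=\dot t\cosh^2\rho$ and $\Sp=\frac12\dot\phi\sinh^2\rho$. Rescaling $\tau$ and $\sigma$ sets $m=1$. We work in these units unless $m$ is shown; it is restored by dividing each of $\E,\Sp,\J,\N$ by $m$.

Put $z=\sinh^2\rho$ and $u=1+z$. The Virasoro constraint $\dot\rho^2=\E^2/u-4\Sp^2/z-z-\J^2$ becomes
\begin{equation}
\dot u^2=-4f(u),\qquad f(u)=u(u-1)^2+Q(u),\qquad Q(u)=\J^2u(u-1)-\E^2(u-1)+4\Sp^2u. \label{f}
\end{equation}
Let $\rho_-\le\rho_+$ be the turning points, with $\rho_+>0$, and let $z_\pm,u_\pm$ be the corresponding values. Then $f=(u+\kappa^2)(u-u_-)(u-u_+)$, where
\begin{equation}
\kappa^2=\J^2+z_-+z_+,\qquad \E^2=\kappa^2u_-u_+,\qquad 4\Sp^2=(1+\kappa^2)z_-z_+ . \label{par}
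\end{equation}
Thus $(z_-,z_+,\J)$ are free parameters. We call a solution \emph{generic} if $0<z_-<z_+$ and $\J>0$. The constraint gives $\E^2>u(4\Sp^2/z+\J^2)\ge(2\Sp+\J)^2$, so that
\begin{equation}
\E>2\Sp+\J,\qquad \Delta\equiv\E^2-\J^2-4\Sp^2>4\Sp\J . \label{bound}
\end{equation}
The motion is
\begin{equation}
u=u_+-(u_+-u_-)\,\mathrm{sn}^2(\Omega\tau|\mu),\qquad \Omega^2=u_++\kappa^2,\qquad \mu=(u_+-u_-)/\Omega^2, \label{sn}
\end{equation}
with period $T=2\mathbb K(\mu)/\Omega$. We write $\av{\cdot}$ for the average over a period. The oscillation number is
\begin{equation}
\N=\frac1\pi\int_{\rho_-}^{\rho_+}\dot\rho\,d\rho=\frac1{2\pi}\int_{z_-}^{z_+}\frac{\sqrt{-f}}{zu}\,dz . \label{N}
\end{equation}
It increases strictly with $\E$, and so defines $\E(\N,\Sp,\J)$.

Cut $\sqrt f$ along $u\le-\kappa^2$ and $[u_-,u_+]$, and take it positive for $u>u_+$. It equals $-2\Sp$ at $z=0$ and $-\E$ at $z=-1$. Writing (\ref{N}) as a loop around the finite cut and moving the loop across these two poles, we get
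\begin{equation}
\N+\Sp=-\frac1{4\pi i}\oint_{C_0}\frac{\sqrt f}{zu}\,dz=\frac\E2-\frac1{4\pi i}\oint_{C_1}\frac{\sqrt f}{zu}\,dz. \label{loops}
\end{equation}
Here $C_0$ encloses the finite cut and $z=0$, and $C_1$ encloses $z=-1$ as well. The case $\Sp=0$ follows by continuity.

For short strings we write
\[
\sqrt f=z\sqrt u\,\Big[1+\frac{\J^2}{z}+\frac{4\Sp^2}{z^2}-\frac{\E^2}{zu}\Big]^{1/2}.
\]
If $2\J^2+16\Sp^2+4\E^2<1$, the expansion of the bracket converges absolutely on $|z|=\frac12$. By Rouch\'e's theorem this circle encloses $z_\pm$, so it can serve as $C_0$. Taking residues gives
\begin{equation}
\N+\Sp=-\frac12\sum_{\substack{a,b,c\ge0\\ a+b+c\ge1}}\frac{(-1)^{a+b}(-\frac12)_{a+b+c}}{a!\,b!\,c!}\binom{-c-\frac12}{a+2b+c-1}\J^{2a}(2\Sp)^{2b}\E^{2c}, \label{short}
\end{equation}
where $(x)_n$ is the rising factorial. For $\Sp=\J=0$ this starts as $\E^2/4-5\E^4/32$, in agreement with \cite{BDMTT}, where $\N$ is defined to be twice as large.

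For long strings we substitute
\[
z=\frac{\E\eta}{h},\qquad u=\E\eta h,\qquad h=\delta+\sqrt{1+\delta^2},\qquad \delta=\frac{x_3}{2\eta},
\]
and use the parameters $x_1=\J^2/\E$, $x_2=4\Sp^2/\E^2$, $x_3=1/\E$. Then
\begin{equation}
\frac{\sqrt f}{zu}\,dz=\sqrt\E\;\frac{\sqrt{\eta(\eta^2-1)}}{\eta^2\sqrt{h(1+\delta^2)}}\Big[1+\frac{x_1\eta h+x_2h^2}{\eta^2-1}\Big]^{1/2}d\eta . \label{eta}
\end{equation}
Let $\eta$ run over the boundary of $\{|\eta|<2,\ \mathrm{Re}\,\eta>-\frac12\}$. There we have $|\eta|\ge\frac12$, $|\eta^2-1|\ge\frac34$ and $|\eta|\le\frac23|\eta^2-1|$. Hence $|h|\le H\equiv x_3+\sqrt{1+x_3^2}$, and the fraction in the bracket has modulus less than one provided
\begin{equation}
x_3<1,\qquad 2Hx_1+4H^2x_2<3. \label{conv}
\end{equation}
The image of the contour meets the real $z$ axis once beyond $z_+$, and once at a point $z<-1$ where $f>0$. It is therefore an admissible $C_1$. The same bounds hold for complex $x_i$ of smaller modulus, so the Taylor series of the integral converges absolutely in the range (\ref{conv}).

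Its coefficients follow from the binomial series and the two formulae
\begin{gather*}
\frac{h^r}{\sqrt{1+\delta^2}}=\sum_{c\ge0}\binom{\frac{r+c-1}2}{c}(2\delta)^c,\qquad r=a+2b-\tfrac12,\\
\oint\frac{d\eta}{2\pi i}\,\eta^{a-c-\frac32}(\eta^2-1)^{\frac12-a-b}=\frac{\Gamma(\frac{a-c}2-\frac14)}{2\,\Gamma(a+b-\frac12)\,\Gamma(\frac54-\ell)},\qquad \ell=b+\frac{a+c}2 .
\end{gather*}
The first is an instance of Lagrange inversion. In the second, the exponents at $\eta=0,1$ are half-odd integers, so the loop reduces to the analytically continued beta integral. With $m$ restored, the result is
\begin{equation}
\boxed{\;\N+\Sp=\frac\E2+\frac{\sqrt{m\E}}{8\sqrt\pi}\sum_{a,b,c\ge0}\frac{(-1)^{a+b}}{a!\,b!}\binom{\ell-\frac34}{c}\frac{\Gamma(\frac{a-c}2-\frac14)}{\Gamma(\frac54-\ell)}\Big(\frac{\J^2}{m\E}\Big)^{a}\Big(\frac{2\Sp}{\E}\Big)^{2b}\Big(\frac m\E\Big)^{c}\;} \label{long}
\end{equation}

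Write this as $\E=2L+B(\E)$ with $L=\N+\Sp$. Since $B=O(\E^{1/2})$, Lagrange's inversion series $\E=2L+\sum_{n\ge1}\frac1{n!}(B^n)^{(n-1)}(2L)$ converges for large $L$ at fixed $\Sp,\J$. With $g=2\Gamma(\frac34)/(\sqrt\pi\,\Gamma(\frac14))$ it begins
\begin{align}
\E={}&2L+2g\sqrt{2mL}+2g^2m+\frac1{\sqrt{2mL}}\Big[g^3m^2-\frac{m^2-3\J^2}{6\pi g}\Big]\nonumber\\
&+\frac g{(2mL)^{3/2}}\Big[\frac{3m^4-10m^2\J^2-5\J^4-160m^2\Sp^2}{80}+\frac{m^2(m^2-3\J^2)}{12\pi}-\frac{g^4m^4}4\Big]+O(L^{-2}). \label{inv}
\end{align}

At $\J=0$ these coefficients reproduce the decimal values in \cite{PP}. For $\J\ne0$ the main difference is that \cite{PP} has $L=\N+\Sp+\J/2$. The term $\J/2$ must be absent, because (\ref{N}) gives $\partial\N/\partial\J=-\J T/2\pi$, which vanishes at $\J=0$. It entered through an integration constant fixed at $m=0$, where an expansion in $\J^2/m\E$ does not hold.

\section{Fluctuations of the string in $AdS_5\times S^1$}
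Let $Y\in\mathbb R^{2,4}$, $Y^2=-1$, be the embedding coordinates, and let $\partial_\pm=\partial_\tau\pm\partial_\sigma$ and $Y_\pm=\partial_\pm Y$. The solution obeys
\begin{equation}
\partial_+\partial_-Y+\Lambda Y=0,\qquad \Lambda=-Y_+\!\cdot Y_-=\J^2+2z,\qquad Y_\pm^2=-\J^2,\qquad Y'=IY .
\end{equation}
The antisymmetric matrix $I$ vanishes on the timelike plane and squares to $-1$ on $\mathbb R^4$.

The fluctuations on $S^5$ are free fields of mass $0$ and $\J$, and do not grow exponentially. The fluctuation $\xi=\delta Y$ is orthogonal to $Y$ and satisfies
\begin{equation}
D_+D_-\xi+\Lambda\xi+(Y_-\!\cdot\xi)\,Y_+=0, \label{jac}
\end{equation}
where $D_\pm$ is $\partial_\pm$ followed by projection orthogonal to $Y$. We expand in modes $\xi=e^{i\nu\sigma}e^{\sigma I}\xi(\tau)$. The string is closed when
\[
\nu=n/m,\qquad n\in\mathbb Z .
\]
After one period, $Y(\tau+T)=AY(\tau)$ with $A\in SO(2)\times SO(4)$ commuting with $I$. The monodromy $\xi(\tau)\mapsto A^{-1}\xi(\tau+T)$ is a $10\times10$ matrix. It is entire in $\nu$ and continuous in $(z_-,z_+,\J)$. Its eigenvalues, the Floquet multipliers, are therefore continuous too.

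We call the string \emph{stable} if all multipliers have unit modulus for every $n$. As usual, this allows the polynomial growth associated with zero modes. By reality it is enough to take $n\ge0$. Unlike equations written in a normal frame \cite{KL,BPS}, (\ref{jac}) stays regular when the string with $\Sp=0$ shrinks to a point.

The residual conformal transformations $\xi=e^{i\nu(\sigma\pm\tau)}Y_\pm$ have multipliers $e^{\pm i\nu T}$. The linearized stress tensor $Y_\pm\!\cdot D_\pm\xi$ is chiral, and hence proportional to $e^{i\nu(\sigma\pm\tau)}$. It must vanish for a Floquet solution whose multiplier is off the unit circle. Such a solution thus obeys the Virasoro constraints and is not pure gauge.

\subsection*{Construction of the modes}
The Lax system \cite{Pohl}
\begin{equation}
\partial_\pm\Psi=(e^{\pm\theta}-1)\big[(Y\!\cdot\Psi)\,Y_\pm-(Y_\pm\!\cdot\Psi)\,Y\big]
\end{equation}
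is compatible for every complex $\theta$. In terms of $\chi=Y\cdot\Psi$ and $v=\Psi+\chi Y$ it reads
\begin{equation}
\partial_\pm\chi=e^{\pm\theta}\,Y_\pm\!\cdot v,\qquad D_\pm v=e^{\pm\theta}\chi\,Y_\pm . \label{lax}
\end{equation}
Take two solutions with the same $\theta$ and set
\begin{equation}
\xi=\chi_1v_2-\chi_2v_1,\qquad\text{so that}\qquad D_\pm\xi=e^{\pm\theta}\big[(Y_\pm\!\cdot v_1)v_2-(Y_\pm\!\cdot v_2)v_1\big]. \label{xi}
\end{equation}
Differentiating once more and using $D_+Y_-=0$ gives (\ref{jac}).

Translation in $\sigma$, combined with $e^{-\sigma I}$, is a symmetry of the Lax system. We may therefore look for solutions $\Psi=e^{ik\sigma}e^{\sigma I}\Psi(\tau)$. The $\sigma$ equation becomes algebraic:
\begin{equation}
\Psi=G\big[\chi V-(V\!\cdot\Psi)Y\big],\qquad G=(ik+I)^{-1},\qquad V=\alpha Y'+\beta\dot Y, \label{alg}
\end{equation}
with $\alpha=\cosh\theta-1$ and $\beta=\sinh\theta$. Put $d=1-k^2$. Then $G=1/ik$ on the timelike plane and $G=(ik-I)/d$ on $\mathbb R^4$. Using $\dot Y\cdot Y'=0$, we find
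\begin{align*}
Y\!\cdot GY&=-\frac{d+z}{ikd},& V\!\cdot GV&=\frac{ik\alpha^2z}d-\beta^2\,\frac{(z+\J^2)d+\dot{\mathbf y}^2}{ikd},\\
Y\!\cdot GV&=\frac{\alpha z}d-\frac{\beta\dot z}{2ikd},& V\!\cdot GY&=-\frac{\alpha z}d-\frac{\beta\dot z}{2ikd}.
\end{align*}
Here $\mathbf y$ is the $\mathbb R^4$ part of $Y$, for which
\[
\dot{\mathbf y}^2=(\tfrac14\dot z^2+4\Sp^2)/z=\E^2-4\Sp^2-u(z+\J^2).
\]
Contracting (\ref{alg}) with $Y$ and $V$ gives two linear equations for $\chi$ and $V\cdot\Psi$. Because $\alpha^2+2\alpha=\beta^2$, the time dependence cancels in their determinant:
\begin{gather}
(1-Y\!\cdot GV)(1+V\!\cdot GY)+(Y\!\cdot GY)(V\!\cdot GV)=1-\beta^2F(k^2),\\
F(U)=\frac{Q(U)}{U(U-1)^2}=\frac{\E^2}U-\frac{\E^2-\J^2}{U-1}+\frac{4\Sp^2}{(U-1)^2}. \label{F}
\end{gather}
So for $k\ne0,\pm1$ a solution exists exactly when $F(k^2)=1/\sinh^2\theta$.

From (\ref{lax}) we have $\partial_+\partial_-\chi=-\Lambda\chi$ and $V\cdot\Psi=\beta\dot\chi-ik\alpha\chi$. Inserting the latter in the first of the two linear equations, we obtain
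\begin{equation}
\ddot\chi+(k^2+\J^2+2z)\chi=0,\qquad (u-k^2)\dot\chi=(\tfrac12\dot u-iw)\chi,\qquad w=k(k^2-1)\coth\theta , \label{lame}
\end{equation}
and $w^2=f(k^2)$.

By (\ref{sn}) the first equation is the one-gap Lam\'e equation. We use the following classical facts about it (see \cite{WW}, and the summary in \cite{BDMTT}).
\begin{itemize}
\item At each point $(U,w)$ of the curve $w^2=f(U)$, with $U=k^2$, the second equation selects a Floquet solution, $\chi(\tau+T)=e^{iqT}\chi(\tau)$.
\item The multiplier $e^{iqT}$ is holomorphic on the curve and is inverted by $w\to-w$.
\item The exponent $\gamma(U)=|\mathrm{Im}\,q|$ is continuous in $U$ and in the parameters. It vanishes exactly on the bands $[-\kappa^2,u_-]\cup[u_+,\infty)$.
\end{itemize}
For $U\notin[u_-,u_+]$, integrating (\ref{lame}) gives $q=w\av{1/(U-u)}$. We also note that for real $U>0$ the gap $(u_-,u_+)$ is the set where $f<0$, that is, where $F<-1$.

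By (\ref{alg}), $\Psi$ has the same multiplier as $\chi$. Therefore (\ref{xi}) is a mode with
\begin{equation}
\nu=k_1+k_2,\qquad\text{multiplier } e^{i\omega T},\qquad \omega=q_1+q_2,
\end{equation}
whenever $F(k_1^2)=F(k_2^2)\neq0$. For $k_1\ne k_2$ the vectors $\Psi_1,\Psi_2$ are independent at every point, so $\xi=\chi_1\Psi_2-\chi_2\Psi_1$ is not zero.

Put $p=k_1k_2$, so that $k_{1,2}$ solve $k^2-\nu k+p=0$. Dividing $F(k_1^2)-F(k_2^2)$ by $k_1^2-k_2^2$ and clearing denominators gives the quartic
\begin{equation}
\boxed{\;P(p)\equiv\big[(p+1)^2-\nu^2\big]\big[\J^2p^2+\E^2(2p+1-\nu^2)\big]-4\Sp^2p^2(2p+2-\nu^2)=0\;} \label{P}
\end{equation}
Each root gives a pair $\pm\omega$, from the two signs of $\theta$. If $k_{1,2}^2\notin[u_-,u_+]$, then explicitly
\begin{equation}
\omega=\coth\theta\Big[\nu+\sum_{j=1,2}k_j\av{\frac z{k_j^2-u}}\Big]
=\pm\nu\sqrt{1+F(k_1^2)}\,\av{1+\frac{z\,(p-u)}{(u+p)^2-\nu^2u}}. \label{om}
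\end{equation}

\subsection*{Completeness}
Fix a generic solution. Call $\nu\in\mathbb C$ \emph{exceptional} if $P$ has a multiple root, or if some root has $k_j\in\{0,\pm1\}$, $k_1^2=k_2^2$ or $F(k_j^2)\in\{0,-1\}$. There are finitely many such values. For all other $\nu$ we have ten Floquet solutions, eight from (\ref{P}) and two from the conformal transformations. They form a basis if their multipliers are distinct. The product of all differences of the multipliers is a single-valued holomorphic function of non-exceptional $\nu$. So it suffices to show that it is not identically zero.

The quadratic $Q$ is positive at $1$ and negative on $[u_-,u_+]$, so it has simple zeros $U_1\in(1,u_-)$ and $U_2>u_+$. As $\nu\to+\infty$, the four roots of $P$ have $k_1\to\pm\sqrt{U_j}$ and $F=O(\nu^{-2})$. By (\ref{om}) the ten multipliers approach
\[
e^{\pm i(\nu+\epsilon)T},\qquad \epsilon\in\{0,\pm\epsilon_1,\pm\epsilon_2\},\qquad \epsilon_j=\sqrt{U_j}\,\av{\frac z{|U_j-u|}}>0 .
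\]
They are distinct for suitable large $\nu$ if the five numbers $\epsilon T$ are distinct modulo $2\pi$.

Now let $\J\to0$ and $z_\pm\to z$. Then $\epsilon_2\to0$, $\epsilon_1^2\to4+6z$ and $T\to\pi/\sqrt{1+3z}$, so $\epsilon_1T/2\pi$ tends to a number in $(1/\sqrt2,1)$. The five numbers are thus distinct near this limit. They are real analytic on the connected set of generic parameters, so they are distinct on a dense subset of it.

By continuity, \emph{the multipliers $e^{\pm i\nu T}$ and $e^{\pm i\omega T}$, with $\omega$ running over the four roots of (\ref{P}), are the whole spectrum of the monodromy.} At exceptional $\nu$ and non-generic parameters the spectrum is the limit of these values. As a check, $\epsilon_1=\sqrt{4+3\kappa^2}$ is the large $n$ frequency shift of the rigid string found in \cite{PTT}.

\section{Stability of the string in $AdS_5\times S^1$}
We write $\Sigma_\pm=\cosh\rho_+\pm\cosh\rho_-$.

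\subsection*{Growing modes}
For $0<x\le\kappa$ define
\[
r=\frac1{1+x^2},\qquad R=\J^2+\Delta r+4\Sp^2r^2,\qquad s=-\frac1{F(-x^2)}=\frac{x^2}R .
\]
The sign of $f(-x^2)$ shows that $s<1$ is equivalent to $x<\kappa$. Factorize
\begin{equation}
U(U-1)^2+sQ(U)=(U+x^2)(U-k_1^2)(U-k_2^2), \label{cubic}
\end{equation}
choosing signs so that $p=k_1k_2$ and $\nu=k_1+k_2$ are positive. The coefficients of $U^0$ and $U^2$ give
\begin{equation}
p=\frac\E{\sqrt R},\qquad \nu^2=1+\frac{2\E}{\sqrt R}+\frac{\J^2+\Delta+4\Sp^2r}{R}. \label{nux}
\end{equation}
The second term of $\nu^2$ decreases with $r$. The $r$ derivative of the third has the numerator
\[
4\Sp^2\J^2-(\J^2+\Delta)(\Delta+8\Sp^2r)-16\Sp^4r^2,
\]
which is negative by (\ref{bound}). So $\nu$ increases strictly with $x$. As $x\to0$ we have $R\to\E^2$ and $\nu\to2$. At $x=\kappa$ the cubic is $f$, and $\nu=\Sigma_+$. Hence $0<x<\kappa$ corresponds exactly to $2<\nu<\Sigma_+$.

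Take $\nu$ in this interval, and suppose first that $\Sp>0$ and $k_1\ne k_2$. Then $F(k_j^2)=-1/s<-1$, so $\coth\theta$ is imaginary. There are two cases.
\begin{itemize}
\item If $k_2=\bar k_1$ is not real, then $w_2=-\bar w_1$ and $q_2=-\bar q_1$.
\item If $k_1,k_2$ are real, both squares lie in the gap and $k_j>1$. Then $w_1,w_2$ lie on the same arc $w=\pm i\sqrt{-f}$. On that arc $\mathrm{Im}\,q$ is continuous and non-zero, so it has a fixed sign.
\end{itemize}
In both cases the imaginary parts of $q_1$ and $q_2$ add, and there is a mode with growth rate
\begin{equation}
|\mathrm{Im}\,\omega|=\gamma(k_1^2)+\gamma(k_2^2). \label{rate}
\end{equation}
By continuity this also holds for $\Sp=0$ or $k_1=k_2$. The rate is always positive: either $k_j^2$ is not real, or the larger $k_j$ is at least $\nu/2>1$ and its square lies in the gap. Thus \emph{every $\nu$ with $2<\nu<\Sigma_+$ is unstable.}

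\subsection*{The remaining modes}
Take a generic solution and a non-exceptional $\nu>0$. We first show that all roots of $P$ are real. With $y=[(p+1)^2-\nu^2]/p^2$,
\[
\frac P{p^4}=\E^2y^2-(\E^2-\J^2+4\Sp^2)\,y+4\Sp^2-\frac{4\Sp^2}{p^2}.
\]
At $y=2\Sp/\E\in(0,1)$ the first three terms add up to $\frac{2\Sp}\E[\J^2-(\E-2\Sp)^2]$. So $P<0$ there, by (\ref{bound}). The function $y(p)$ vanishes at $p=-1\pm\nu$ and tends to $1$ as $p\to\pm\infty$. If $\nu<1$ it also tends to $+\infty$ as $p\to0$. It therefore takes the value $2\Sp/\E$ on both sides of $p=-1-\nu$. But $P>0$ at $p=-1-\nu$ and as $p\to\pm\infty$. Hence $P$ has four real roots.

For each root, $k_1$ and $k_2$ are real or complex conjugate, so their common value of $F$ is real. If $F>-1$, then $k_j^2\notin[u_-,u_+]$ and (\ref{om}) is real.

If instead $F=-1/s<-1$, then $k_1^2,k_2^2$ are roots of the left side of (\ref{cubic}). This cubic is positive at $U=0$, so it has a negative root $-x^2$, and $x<\kappa$ because $s<1$. Neither $k_j^2$ is negative, so $-x^2$ is the third root. For $p>0$ we are back at (\ref{nux}), and $2<\nu<\Sigma_+$. For $p<0$ the $k_j$ are real, have opposite signs and have their squares in the gap, which forces $\nu<\Sigma_-$. So growth is possible only for
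\begin{equation}
0<\nu<\Sigma_-\qquad\text{or}\qquad 2<\nu<\Sigma_+ . \label{win}
\end{equation}

The mode $\nu=0$ does not grow. Indeed, as $\nu\to0$ the roots stay bounded and $k_2+k_1\to0$. If $k_j^2$ tends to $0$ or $1$, it tends to a point of a band and $\gamma\to0$. Otherwise $w_2/w_1\to-1$, and the product of the two Lam\'e multipliers tends to one.

\subsection*{The criterion}
If $\Sigma_+>2+1/m$, the mode $n=2m+1$ grows. If $\Sigma_+\le2+1/m$, then $\Sigma_-\le\Sigma_+-2\le1/m$, and every $n/m$ with $n\ge1$ lies in $[\Sigma_-,2]\cup[\Sigma_+,\infty)$. By (\ref{win}) and continuity all multipliers there have unit modulus, also for exceptional $\nu$ and non-generic solutions. We conclude that, for all $\N,\Sp,\J$ and $m$,
\begin{equation}
\boxed{\;\text{the string is stable}\iff\cosh\rho_{\min}+\cosh\rho_{\max}\le2+\frac1m\;} \label{crit}
\end{equation}

To express this through the charges, put $p=\cosh\rho_-\cosh\rho_+$. Then (\ref{par}) reads
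\begin{equation}
\kappa^2=\J^2+\Sigma_+^2-2p-2,\qquad \E=\kappa p,\qquad 4\Sp^2=(1+\kappa^2)\big[(1+p)^2-\Sigma_+^2\big]. \label{surf}
\end{equation}
With $\Sigma_+=2+1/m$ and $\Sigma_+-1\le p\le\Sigma_+^2/4$, these equations parametrize the boundary of the stable region. Varying (\ref{surf}) at fixed $\Sp,\J$ gives
\[
(1+\kappa^2-z_-z_+)\,d\kappa^2=2(1+\kappa^2)\,p\,dp,\qquad d\Sigma_+^2=d\kappa^2+2\,dp .
\]
If $\Sigma_+\le3$, then $z_-\le\frac54$ and $z_+\le3$, so $1+\kappa^2-z_-z_+\ge2-(z_--1)(z_+-1)>0$. In this range $\kappa$, $p$, $\Sigma_+$ and $\E$ increase together. As $\N$ grows, $\Sigma_+$ can therefore cross the value $2+1/m$ only upwards.

It follows that at fixed $\Sp,\J$ the stable strings fill a single interval $0\le\N\le\N_{\max}$, which may be empty. \emph{Radial pulsation never stabilizes an unstable string, and enough of it destabilizes any stable one.} The interval is non-empty exactly when the rigid string is stable. With $m$ restored, this means
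\begin{equation}
\Sp\le\frac{4m+1}{8m^2}\sqrt{\J^2+(m+1)^2-\tfrac12}\,. \label{smax}
\end{equation}
For the string in $AdS_3\times S^1$ we have $\rho_-=0$, and (\ref{crit}) becomes
\begin{equation}
\E\le\Big(1+\frac1m\Big)\sqrt{\J^2+2m+1}\,. \label{ads3}
\end{equation}
In the long string limit at fixed $\Sp,\J,m$ one has $\cosh\rho_+\simeq\sqrt{\E/m}$. The long strings of \cite{PTT,PP} thus have a number of growing modes of order $\sqrt{m\E}$.

There are three comparisons with earlier work. At $\J=0$, (\ref{smax}) is the bound of \cite{FT,PTT}. At $\J=0$, (\ref{ads3}) is the threshold implied by the transverse Lam\'e operator of \cite{BDMTT}. Finally, (\ref{jac}) depends on the sphere only through the constant $Y_\pm^2$. It therefore also governs the $AdS_5$ fluctuations of the string in \cite{KL}, with their pulsation parameter in place of $\J$. For $m=1$ and parameter $2$, our threshold is $\kappa=\sqrt{13/2}\approx2.55$, $\Sp=\frac58\sqrt{15/2}\approx1.71$. The numerical integration in \cite{KL} placed it between $\kappa=2.54$ and $2.56$, at $\Sp\approx1.71$.

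\section{Energy and stability of the string in $\mathbb R\times S^3$}
Here the metric is $ds^2=-dt^2+d\psi^2+\sin^2\psi\,d\phi^2+\cos^2\psi\,d\zeta^2$. We take $t=\E\tau$, $\psi=\psi(\tau)$, $\phi=m\sigma$ and $\J=\dot\zeta\cos^2\psi$, with $0<\J<\E$. In the units $m=1$ the constraint is
\begin{equation}
\dot\psi^2=\E^2-\sin^2\psi-\frac{\J^2}{\cos^2\psi}.
\end{equation}
Let $X\in S^3$ be the embedding coordinates, and put $Y=iX$, $z=-\sin^2\psi$, $u=\cos^2\psi$. Then (\ref{f}) and the construction of section 3 hold with $\Sp=0$ and $\E\leftrightarrow\J$. The turning points are $u_-=\cos^2\psi_{\max}$ and $u_+=1$.

The oscillation number for a full swing of $\psi$ is
\[
\N=\frac2\pi\int_0^{\psi_{\max}}\dot\psi\,d\psi=\frac1{2\pi i}\oint_{C_0}\frac{\sqrt f}{zu}\,dz .
\]
The residue calculation that led to (\ref{short}) now gives
\begin{equation}
\N=\sum_{\substack{a,c\ge0\\a+c\ge1}}\frac{(-1)^a(-\frac12)_{a+c}}{a!\,c!}\binom{-c-\frac12}{a+c-1}\E^{2a}\J^{2c},\qquad 2\E^2+4\J^2<1 .
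\end{equation}
This is the short string relation of \cite{PP} to all orders.

We turn to the fluctuations. Those in $AdS_5$ are free fields of mass $0$ and $\E$. The two directions of $S^5$ normal to $S^3$ obey the Lam\'e equation with $k=\nu$, so they grow exactly for $\cos\psi_{\max}<\nu<1$.

Inside $S^3$ there are six multipliers, and $F(U)=(\E^2U-\J^2)/[U(U-1)]$. The equation $F=1/\beta^2$ is the quadratic $U^2-(1+\E^2\beta^2)U+\J^2\beta^2=0$. Choosing the sign of $\beta$ suitably, we get
\begin{equation}
p=\J\beta,\qquad \nu^2=1+2\J\beta+\E^2\beta^2 . \label{beta}
\end{equation}
The two roots $\beta$ and the conformal transformations give six Floquet solutions. Completeness follows as in section 3. There is now a single $\epsilon_j$, belonging to the zero $U=\J^2/\E^2$ of $F$. It is positive, and it tends to zero as $\J\to0$ at fixed $\E<1$, while $T$ stays finite.

Let $\nu_0^2=1-\J^2/\E^2$. For $\nu\ge\nu_0$ both roots $\beta$ are real, so $F>0$ and (\ref{om}) is real. For $0<\nu<\nu_0$ we take
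\[
\beta=-\frac\J{\E^2}+ib,\qquad \E b=\sqrt{\nu_0^2-\nu^2},\qquad \theta=\theta_1+i\theta_2,\quad 0<\theta_2<\frac\pi2 .
\]
We show that $\omega$ is never real on this segment.

The two Floquet solutions of (\ref{lame}) have product $U-u$ and Wronskian $2iw$. The standard formula for the derivative of a Floquet exponent then gives $dq=\av{U-u}dU/2w$, that is,
\[
dq_j=\tanh\theta\,\Big(1+\frac{\av{\sin^2\psi}}{k_j^2-1}\Big)dk_j .
\]
From (\ref{beta}),
\[
\sum_j\frac{dk_j}{k_j^2-1}=\frac{\nu\,dp-(1+p)\,d\nu}{(1+p)^2-\nu^2}=\frac{d\beta}{\beta\nu},
\qquad\text{so}\qquad
\frac{d\omega}{d\beta}=\frac{\E^2\beta^2+\J\beta+\av{\sin^2\psi}}{\nu\cosh\theta}.
\]
On the segment, $\E^2\beta^2+\J\beta=i\E^2b\sinh\theta$ and $b=\cosh\theta_1\sin\theta_2$. Therefore
\begin{equation}
\frac{d\,\mathrm{Im}\,\omega}{db}=\frac{\cosh\theta_1\cos\theta_2}{\nu\,|\cosh\theta|^2}\Big[\av{\sin^2\psi}-\E^2\sin^2\theta_2\Big].
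\end{equation}
Since $b^2=\sin^2\theta_2+\J^2\E^{-4}\tan^2\theta_2$, the bracket decreases strictly with $b$, starting from a positive value. By (\ref{om}), $\omega$ is real at the end $b=0$ and vanishes at the end $\nu=0$. So $\mathrm{Im}\,\omega$ rises from zero and then falls back to zero, and it is positive in between.

The modes inside $S^3$ thus grow exactly for $0<\nu<\nu_0$, and none of them fits on the closed string when $\nu_0\le1/m$. In that case $\cos\psi_{\max}\ge\J/\E\ge\sqrt{1-1/m^2}\ge1-1/m$, so the normal directions are stable too. Hence, for $J\neq0$,
\begin{equation}
\boxed{\;\text{the string is stable}\iff(m^2-1)\,E^2\le m^2J^2\;} \label{crit3}
\end{equation}
The singly wound string is always stable. At $\J=0$ the condition $\E^2\le2m-1$ was found in \cite{BDMTT}. Equation (\ref{crit3}) shows that for $m\ge2$ these stable strings become unstable when an arbitrarily small angular momentum is added.

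\section{Conclusion}
We have replaced the truncated energy expansions of pulsating strings with angular momenta by convergent series with explicit coefficients. For long strings the expansion variable is $\N+\Sp$, with no term linear in $\J$. The coupled fluctuations reduce to the quartic (\ref{P}) and a single Lam\'e equation, and this gives the necessary and sufficient conditions (\ref{crit}) and (\ref{crit3}). In $AdS_5$, angular momentum on the sphere raises the critical spin, whereas radial pulsation only brings the string closer to instability.

Our analysis is classical and linear. We have not computed the fermionic frequencies, which together with (\ref{om}) would extend the one-loop energy of \cite{BDMTT} to the whole stable region. The nonlinear evolution of the mode $n=2m+1$, and the extension to unequal spins, are also left open.

\end{document}
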